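\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfm}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inn}{in}

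\title{The gonality theorem in weighted projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We formulate and prove a weighted version of the Green--Lazarsfeld gonality conjecture. Let $C\subseteq\bfP(w_0,\dots,w_n)$ be a smooth, non-degenerate, arithmetically Cohen--Macaulay curve of genus $g\geq 2$ with $\deg\mcO_C(1)\geq 2g+\gon(C)$. For arbitrary weights, we show that its linear strand has length $n-\gon(C)$. In the spaces $\bfP(1^a,d^b)$ we realize this number as the codimension of a weighted determinantal scroll. We also give a formula for the whole Betti table, determine exactly which weighted $N_p$ conditions hold, and prove that the coordinate rings of log complete series and of stacky curves of high degree are Koszul. This answers three questions of Brown and Erman. For canonical rings of stacky curves we obtain the analogue of Voisin's theorem.
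\end{abstract}

\maketitle

\section{Introduction}

Let $C\subseteq\bfP^n$ be a smooth curve of genus $g\geq2$, embedded by a complete linear series $|A|$ of large degree. A pencil of degree $k$ on $C$ sweeps out a rational normal scroll of codimension $n-k$, and the resolution of the scroll supplies linear syzygies of $C$ for $n-k$ steps. Green and Lazarsfeld \cite{GL86} conjectured that these syzygies determine the length of the linear strand:
\begin{equation}\label{eq_classical}
K_{p,1}(C,A)\neq0\quad\Longleftrightarrow\quad 1\leq p\leq h^0(A)-1-\gon(C).
\end{equation}
Ein and Lazarsfeld \cite{EL15} proved this, Rathmann \cite{Rat16} made it effective, and Niu and Park \cite{NP24} showed that \eqref{eq_classical} holds whenever $\deg A\geq 2g+\gon(C)$.

Brown and Erman \cite{BE25} began the corresponding theory in weighted projective space. They proved an analogue of Green's $N_p$ theorem for curves embedded in $\bfP(1^a,d^b)$ by log complete series, and in \cite[Section 7]{BE25} they asked the following.
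\begin{enumerate}[label=(Question \arabic*), leftmargin=*]
\item Does a theory of weighted scrolls lead to a weighted gonality theorem?
\item Does the weighted $N_p$ theorem extend to stacky curves?
\item Are the coordinate rings of high degree weighted embeddings Koszul?
\end{enumerate}
Davis and Sobieska \cite{DS} answered Question 3 for a family of rational curves. Voight and Zureick-Brown \cite{VZB22} found generators and relations for canonical rings of stacky curves, and weighted syzygies of pointed curves are studied in \cite{BCS26}. Banks and Ramkumar \cite{BR26} constructed the weighted scrolls that Question 1 calls for, but did not take up the question itself.

We answer all three questions. In \cite{BR26}, the matrix of a determinantal curve of minimal degree is broken into one classical scroll block and a collection of small blocks, each attached to a single point of $\bfP^1$. All variables of higher weight belong to the small blocks. We show that a similar separation holds in every genus and for all weights. After one hyperplane section, the coordinate ring becomes the fiber product of a classical coordinate ring with finitely many monomial algebras, and the latter do not depend on the genus (Proposition~\ref{prop_split}).

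Call $C\subseteq\bfP(w_0,\dots,w_n)$ a \textbf{weighted curve} if $w_0=1$ and $C$ is a smooth, connected, non-degenerate, arithmetically Cohen--Macaulay curve. Let $R=S/I$ be its coordinate ring. The sheaf $A=\mcO_C(1)$ is a line bundle. We write $r+1$ for the number of weights equal to $1$, and $\delta=n-r$ for the number of the others.

Question 1 does not say what a linear syzygy should be. We use the following definition, which is the usual one when all the weights equal $1$.

\begin{definition}\label{def_strand}
The \textbf{linear strand} of $C$ consists of the spaces
\[
K_{p,1}(C)=\operatorname{im}\big(\Tor_p^S(R,\kk)\to\Tor_p^S(R/R_{\geq2},\kk)\big),\qquad p\geq1.
\]
\end{definition}

\begin{mainthm}[Corollary~\ref{cor_gonality}]\label{thmA}
Let $C\subseteq\bfP(w_0,\dots,w_n)$ be a weighted curve of genus $g$.
\begin{enumerate}
\item If $g\geq2$ and $\deg A\geq2g+\gon(C)$, then
\[
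K_{p,1}(C)\neq0\quad\Longleftrightarrow\quad1\leq p\leq n-\gon(C).
\]
\item If $R$ is the canonical ring of a stacky curve whose coarse space $C$ is general of genus $g\geq4$, with arbitrary stacky points, then
\[
K_{p,1}(C)\neq0\quad\Longleftrightarrow\quad1\leq p\leq n-1-\Cliff(C).
\]
\end{enumerate}
\end{mainthm}

The vanishing in Theorem~\ref{thmA} is inherited from \eqref{eq_classical} and from Voisin's theorem \cite{Voi02,Voi05}. The new point is that the strand continues for $\delta$ further steps. Scrolls explain this number geometrically.

\begin{mainthm}[Theorem~\ref{thm_scroll}]
In the situation of Theorem~\ref{thmA}(1), every weighted determinantal scroll containing $C$ has dimension at least $\gon(C)$. If $C$ is embedded by a log complete series, then it lies on such a scroll of dimension exactly $\gon(C)$.
\end{mainthm}

The classical theory suggests that this scroll should have minimal degree. In general it does not (Remark~\ref{rem_notminimal}).

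Theorem~\ref{thm_betti} gives a formula for every graded Betti number of $R$. It yields the following answer to Question 2.

\begin{mainthm}[Corollary~\ref{cor_Np}]\label{thmC}
Let $C$ be a weighted curve with $\deg A\geq2g+1$, and let $p\geq0$. Then $C$ satisfies the weighted condition $wN_{p+\delta}$ if and only if $(C,A)$ satisfies $N_p$. In particular, $wN_{p+\delta}$ holds when $\deg A\geq2g+1+p$.
\end{mainthm}

For log complete series, the last sentence is the main theorem on curves in \cite{BE25}. Theorem~\ref{thmC} extends it to all weights and adds the converse.

For Question 3, we call $R$ \textbf{Koszul} if its associated graded ring $\gr_\mfm R$ is Koszul, following \cite{HRW98}.

\begin{mainthm}[Corollary~\ref{cor_koszul}]\label{thmD}
Let $R$ be the coordinate ring of a log complete series, or the section ring of a line bundle on a stacky curve. If $\deg A\geq2g+2$, then $R$ is Koszul.
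\end{mainthm}

\begin{example}
Let $C$ have genus $2$, let $D_0$ be a divisor of degree $6$, and put $D=D_0+\frac23q$. The ring $\bigoplus_jH^0(C,\lfloor jD\rfloor)$ embeds $C$ in $\bfP(1^5,2,3)$, so $n=6$ and $\delta=2$. Its total Betti numbers are $1,13,33,36,19,4$. The nonzero spaces $K_{p,1}(C)$ have dimensions $4,10,8,2$, so the linear strand stops at $4=n-\gon(C)$. The curve satisfies $wN_3$ but not $wN_4$, and its coordinate ring is Koszul.
\end{example}

Section~\ref{sec_sections} proves the splitting of the hyperplane section. Section~\ref{sec_strand} treats the linear strand and scrolls, and Section~\ref{sec_betti} treats Betti numbers. Section~\ref{sec_koszul} proves Theorem~\ref{thmD} and closes with some questions.

\section{Hyperplane sections of weighted curves}\label{sec_sections}

We first describe the coordinate ring of a weighted curve in terms of divisors, and then compute its reduction modulo a general form of weight one.

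\begin{setup}
We work over an algebraically closed field $\kk$ of characteristic zero. Let $S$ be the coordinate ring of $\bfP(\bfw)$ and $\mfm$ its homogeneous maximal ideal. Non-degeneracy means that $I\subseteq\mfm^2$. Let $V$ be the span of the variables of weight $1$, let $Y$ be the span of the others, and put $W=V\oplus Y$.

For a line bundle $A$ on $C$, put $R_A=\bigoplus_{j\geq0}H^0(A^j)$ and
\[
K_{a,j}(C,A)=\Tor_a^{\Sym H^0(A)}(R_A,\kk)_{a+j}.
\]
We use two standard facts \cite{Gre84}.
\begin{itemize}
\item If $\deg A\geq2g+1+p$ with $p\geq0$, then $R_A$ is generated in degree $1$, $K_{a,j}(C,A)=0$ for $j\geq3$, and $K_{a,2}(C,A)=0$ for $a\leq p$. The last condition is $N_p$.
\item If $C$ is non-hyperelliptic and $A=\omega_C$, then $R_A$ is generated in degree $1$ and $K_{g-2,1}(C,A)=0$. The only nonzero group $K_{a,j}(C,A)$ with $j\geq3$ is $K_{g-2,3}(C,A)$.
\end{itemize}
For connected graded algebras $U$ and $T$, the \textbf{fiber product} $U\times_\kk T$ is $\kk\oplus U_+\oplus T_+$, with $U_+T_+=0$.
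\end{setup}

\begin{definition}
A \textbf{pole sequence} on $C$ is a sequence $F=(F_j)_{j\geq0}$ of effective divisors, supported on a fixed finite set $Q$, with $F_0=F_1=0$ and $F_i+F_j\leq F_{i+j}$. We put
\[
R(A,F)=\bigoplus_{j\geq0}H^0\big(C,A^j(F_j)\big).
\]
\end{definition}

\begin{lemma}
The coordinate ring $R$ of a weighted curve equals $R(A,F)$, where $A=\mcO_C(1)$ and $F$ is a pole sequence with $\mcO_C(j)=A^j(F_j)$.
\end{lemma}

\begin{proof}
The sheaf $\mcO_C(j)$ associated to $R(j)$ is torsion-free, and it has rank one because $R_1\neq0$. As $C$ is smooth, it is invertible. Multiplication gives an injection $A^j\to\mcO_C(j)$, and we let $F_j$ be its divisor of zeros. This map is an isomorphism on $D_+(x_0)$, whose complement is finite. The maps $\mcO_C(i)\otimes\mcO_C(j)\to\mcO_C(i+j)$ show that $F_i+F_j\leq F_{i+j}$. Finally, $R_j=H^0(\mcO_C(j))$ because $R$ has depth two.
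\end{proof}

\begin{definition}
For $q\in Q$, let $f_j=f_j(q)$ be the multiplicity of $q$ in $F_j$. The \textbf{local monoid} at $q$ is
\[
\Sigma_q=\{(j,i)\in\mathbb N^2: 0\leq i\leq f_j\}.
\]
Grade $\kk[\Sigma_q]$ by $j$, and let $z$ be the monomial $(1,0)$. The \textbf{local block} at $q$ is $T_q=\kk[\Sigma_q]/(z)$. In degree $j\geq1$ it has a basis consisting of the monomials $(j,i)$ with $f_{j-1}<i\leq f_j$. We let $T$ be the fiber product of all the $T_q$. Note that $T_1=0$.
\end{definition}

\begin{prop}\label{prop_split}
Let $A$ be globally generated with $H^1(A^2)=0$, and let $R=R(A,F)$. Choose $x\in H^0(A)$ whose divisor $Z$ avoids $Q$, and put $\overline R=R/xR$ and $U=R_A/xR_A$.
\begin{enumerate}
\item The map $U\to\overline R$ is injective, and $U_+$ is an ideal of $\overline R$.
\item If $H^1(A)=0$, then $\overline R\cong U\times_\kk T$ as graded algebras.
\end{enumerate}
\end{prop}

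\begin{proof}
Fix a local parameter $\tau$ at each $q\in Q$. For $\sigma\in R_j$ with $j\geq1$, expand $\sigma/x^j=\sum_{i\leq f_j}c_i\tau^{-i}$, and put
\[
\rho_q(\sigma)=\sum_{f_{j-1}<i\leq f_j}c_i\,(j,i)\in T_q.
\]
Since $f_{j-1}+f_l\leq f_{j+l-1}$, the discarded terms contribute only discarded terms to a product. Hence $\rho_q$ is a ring homomorphism. Together these maps give $\rho_T\colon\overline R\to T$. Restriction to $Z$ gives a second homomorphism $\rho_Z\colon\overline R\to\bigoplus_jH^0(A^j|_Z)$.

For $j\geq1$, the cokernel of
\[
x\colon A^{j-1}(F_{j-1})\longrightarrow A^j(F_j)
\]
is supported on the disjoint union of $Z$ and $Q$, and its space of sections is $H^0(A^j|_Z)\oplus T_j$. Therefore
\[
(\rho_Z,\rho_T)\colon\overline R_j\longrightarrow H^0(A^j|_Z)\oplus T_j
\]
is injective. It is bijective when $H^1(A^{j-1})=0$, since then $H^1(A^{j-1}(F_{j-1}))=0$ as well. Taking $F=0$ shows that $\rho_Z\colon U_j\to H^0(A^j|_Z)$ is injective, and bijective under the same condition.

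It follows that $U\to\overline R$ is injective. Moreover $\rho_T(U_+)=0$, and $U_j$ is the whole kernel of $\rho_T$ in degree $j$ whenever $H^1(A^{j-1})=0$. This holds for all $j\geq3$. Since also $U_1\overline R_1=U_1U_1\subseteq U_2$, we obtain (1).

If $H^1(A)=0$, then $\rho_Z$ takes values in $U$, and $(\rho_Z,\rho_T)\colon\overline R\to U\times_\kk T$ is bijective in every degree.
\end{proof}

\begin{example}[Log complete series]\label{ex_log}
Let $L$ be a line bundle, $D$ an effective divisor and $d\geq2$. Put $A=L(-D)$ and $\Delta=dD$, and assume that $\deg A\geq2g+1$. The log complete series of type $(D,d)$ in \cite{BE25} has as its coordinate ring the algebra generated by $H^0(A)$ in degree $1$ and $H^0(L^d)=H^0(A^d(\Delta))$ in degree $d$.

Put $F_j=\lfloor j/d\rfloor\Delta$. If $q$ has multiplicity $m$ in $\Delta$, then $\Sigma_q$ is generated by $(1,0)$ and $(d,1),\dots,(d,m)$, and
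\begin{equation}\label{eq_block}
\kk[\Sigma_q]=\kk[z,y_1,\dots,y_m]\Big/I_2\begin{pmatrix}z^d&y_1&\cdots&y_{m-1}\\y_1&y_2&\cdots&y_m\end{pmatrix}.
\end{equation}
Up to the order of rows and columns, this matrix is a weighted Jordan block in the sense of \cite{BR26}. The ring $T_q$ is generated in degree $d$, and $y_m$ is a nonzerodivisor on it. By Proposition~\ref{prop_split}(2), the ring $R(A,F)/(x)$ is generated in degrees $1$ and $d$ and has no socle. So $R(A,F)$ is the coordinate ring of the series, and it is Cohen--Macaulay. Thus $C\subseteq\bfP(1^{r+1},d^{\delta})$ is a weighted curve, with $\delta=\deg\Delta$.
\end{example}

\begin{example}[Stacky curves]\label{ex_stacky}
Our stacky curves are smooth and proper with trivial generic stabilizer. The section ring of an ample line bundle on such a curve is $\bigoplus_jH^0(C,\lfloor jD\rfloor)$, where $C$ is the coarse space and $D$ is an ample $\mathbb Q$-divisor \cite{VZB22}. This ring is normal and finitely generated \cite{Dem88}, hence Cohen--Macaulay. If $H^0(\lfloor D\rfloor)\neq0$, its minimal generators embed $C$ as a weighted curve with $A=\mcO_C(\lfloor D\rfloor)$. Each $\kk[\Sigma_q]$ is a normal toric ring of dimension two.

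The canonical ring corresponds to $D=K_C+\sum_q(1-\frac1{e_q})q$, where $e_q$ is the order of the stabilizer at $q$. In this case $A=\omega_C$.
\end{example}

\section{The linear strand and determinantal scrolls}\label{sec_strand}

We compare the linear strand of a weighted curve with that of $(C,A)$, and then construct the scrolls.

\subsection{The linear strand}

\begin{thm}\label{thm_strand}
Let $C$ be a weighted curve. Assume either that $\deg A\geq2g+1$, or that $C$ is non-hyperelliptic and $A=\omega_C$. Then there are graded isomorphisms
\[
K_{p,1}(C)\cong\bigoplus_{a\geq1}{\textstyle\bigwedge^{p-a}}Y\otimes K_{a,1}(C,A).
\]
\end{thm}

\begin{proof}
We compute $\Tor^S(R,\kk)$ with the Koszul complex $\bigwedge W\otimes R$, whose differential is a sum $\partial=\partial_V+\partial_Y$. Say that the elements of $\bigwedge W\otimes R_j$ have \emph{level} $j$. Then $\partial_V$ raises the level by one, and $\partial_Y$ raises it by at least two.

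Let $c=\sum_j c_j$ be a cycle of homological degree $p\geq1$, split according to level. The variables are independent modulo $\mfm^2R$, and $\bigwedge^pW\to\bigwedge^{p-1}W\otimes W$ is injective, so $c_0=0$. The level two part of the equation $\partial c=0$ now reads $\partial_Vc_1=0$. Thus $c_1$ has a class in $\bigwedge Y\otimes K_{\bullet,1}(C,A)$.

In the Koszul complex of $R/R_{\geq2}$, the boundaries are exactly the elements of $\partial_V(\bigwedge W\otimes R_0)$. Hence $\bigwedge Y\otimes K_{\bullet,1}(C,A)$ is a subspace of $\Tor^S(R/R_{\geq2},\kk)$, and the map in Definition~\ref{def_strand} is $[c]\mapsto[c_1]$. It remains to show that every class in this subspace occurs.

Choose $x$ as in Proposition~\ref{prop_split}, and put $\overline V=V/\kk x$ and $\overline W=W/\kk x$. Since $x$ is a nonzerodivisor, the maps
\[
{\textstyle\bigwedge}W\otimes R\to{\textstyle\bigwedge}\overline W\otimes\overline R
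\qquad\text{and}\qquad
{\textstyle\bigwedge}V\otimes R_A\to{\textstyle\bigwedge}\overline V\otimes U
\]
are quasi-isomorphisms, and they preserve levels. So we may work modulo $x$. Let $\gamma\in\bigwedge^a\overline V\otimes U_1$ represent a nonzero class in $K_{a,1}(C,A)$, and let $\eta\in\bigwedge^lY$ be a monomial. We need a cycle whose level one part is $\eta\wedge\gamma$. We construct it inside $\bigwedge\overline W\otimes U_+$, which is a subcomplex by Proposition~\ref{prop_split}(1).

Put $c^{(3)}=\eta\wedge\gamma$. Then $\partial c^{(3)}=\partial_Yc^{(3)}$ has only terms of level at least $3$. Suppose that $j\geq3$ and that $\partial c^{(j)}$ has only terms of level at least $j$. Let $e$ be its level $j$ part. Since $\partial^2=0$, we have $\partial_Ve=0$, so $e$ has a class in $\bigwedge Y\otimes K_{\bullet,j}(C,A)$. This group is zero for $j\geq4$. For $j=3$ the class lies in $\bigwedge^{l-1}Y\otimes K_{a,3}(C,A)$. This is also zero, because under either hypothesis $K_{a,1}(C,A)\neq0$ forces $K_{a,3}(C,A)=0$.

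Hence $e=\partial_Vb$ for some $b$ of level $j-1\geq2$. Put $c^{(j+1)}=c^{(j)}-b$. Its level one part is still $\eta\wedge\gamma$, and
\[
\partial c^{(j+1)}=(\partial c^{(j)}-e)-\partial_Yb
\]
has only terms of level at least $j+1$. We may choose all these elements homogeneous, of the same homological and total degrees as $\eta\wedge\gamma$. The total degree bounds the level, so $c^{(j)}$ is a cycle for large $j$.
\end{proof}

Green's conjecture for a non-hyperelliptic curve states that $K_{a,1}(C,\omega_C)\neq0$ exactly when $1\leq a\leq g-2-\Cliff(C)$. It holds for a general curve of every genus \cite{Voi02,Voi05}.

\begin{cor}\label{cor_gonality}
Let $C\subseteq\bfP(w_0,\dots,w_n)$ be a weighted curve.
\begin{enumerate}
\item If $g\geq2$ and $\deg A\geq2g+\gon(C)$, then $K_{p,1}(C)\neq0$ exactly when $1\leq p\leq n-\gon(C)$.
\item Suppose that $A=\omega_C$, where $C$ is non-hyperelliptic and $g\geq4$. Then Green's conjecture for $C$ is equivalent to the statement that $K_{p,1}(C)\neq0$ exactly when $1\leq p\leq n-1-\Cliff(C)$.
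\end{enumerate}
\end{cor}

\begin{proof}
In both cases, the integers $a$ with $K_{a,1}(C,A)\neq0$ form an interval $[1,\ell]$ with $\ell\geq1$. By Theorem~\ref{thm_strand}, the integers $p$ with $K_{p,1}(C)\neq0$ form the interval $[1,\ell+\delta]$. In case (1), we have $\ell=r-\gon(C)$ by \eqref{eq_classical}. In case (2), Green's conjecture says that $\ell=r-1-\Cliff(C)$. Now use $r+\delta=n$.
\end{proof}

\subsection{Scrolls containing the curve}

We recall the notions of \cite{BR26} for a matrix $M$ over $S$ with two rows and $c$ columns, in which the two entries of each column have the same degree. The list of these degrees is the \textbf{profile} of $M$. The matrix is \textbf{$1$-generic} if its profile is a sublist of $\bfw$ and every nontrivial linear combination of its rows is a regular sequence. In that case $S/I_2(M)$ is Cohen--Macaulay of codimension $c-1$ \cite[Section 4]{BR26}. If this ring is also a domain, it defines a \textbf{weighted determinantal scroll}.

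\begin{thm}\label{thm_scroll}
Let $C$ be a weighted curve of genus $g\geq2$ and gonality $k$, with $\deg A\geq2g+k$.
\begin{enumerate}
\item Every weighted determinantal scroll containing $C$ has dimension at least $k$.
\item If $C\subseteq\bfP(1^{r+1},d^\delta)$ is embedded by a log complete series, then $C$ lies on a weighted determinantal scroll of dimension $k$ and profile $(1^{r+1-k},d^\delta)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose the matrix has $c_0$ columns of degree $1$. If $c_0\geq2$, these columns define a classical scroll containing the image of $C$ in $\bfP^r$. Its Eagon--Northcott complex injects into the linear strand of $R_A$, so $c_0-1\leq r-k$ by \eqref{eq_classical}. This inequality is clear if $c_0\leq1$. There are at most $\delta$ other columns, so the codimension is at most $r-k+\delta=n-k$.

(2) Let $B$ be a line bundle of degree $k$ with a base point free pencil $\langle\sigma_0,\sigma_1\rangle$. The bundle $A\otimes B^{-1}$ has degree at least $2g$, so it is nonspecial and globally generated. Let $a_1,\dots,a_{r+1-k}$ be a basis of its sections. Choose $b_1,\dots,b_\delta$ that give a basis of
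\[
H^0\big(A^d(\Delta)\otimes B^{-1}\big)\big/H^0\big(A^d\otimes B^{-1}\big)\cong H^0(\mcO_\Delta).
\]
Define
\[
M=\begin{pmatrix}
\sigma_0a_1&\cdots&\sigma_0a_{r+1-k}&\sigma_0b_1&\cdots&\sigma_0b_\delta\\
\sigma_1a_1&\cdots&\sigma_1a_{r+1-k}&\sigma_1b_1&\cdots&\sigma_1b_\delta
\end{pmatrix},
\]
where each entry of degree $d$ is replaced by a general preimage in $S_d$. The minors of $M$ vanish on $C$.

For a nonzero $\sigma$ in the pencil, let $\xi$ be its divisor, and let $X_\sigma\subseteq\bfA^{n+1}$ be the zero scheme of the corresponding combination of rows. To prove that $M$ is $1$-generic, we must show that $\dim X_\sigma\leq k$. The linear entries cut out a subspace $\Lambda\times\bfA^\delta$ with $\dim\Lambda=k$. Each of the other $\delta$ entries is the sum of an element of $Y$ and an element of $\Sym^dV$. The matrix of their $Y$-parts is multiplication by $\sigma$ on $\mcO_\Delta$, which has corank $e=\deg\min(\Delta,\xi)\leq k$.

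If $e=0$, then $X_\sigma\cong\bfA^k$ for every choice of preimages. Only finitely many $\sigma$ remain up to scaling, so we may treat them one at a time. The degree $d$ entries of the row vary independently over cosets of $I_d$, which is the degree $d$ part of the ideal of $C\subseteq\bfP^r$. That ideal is generated by quadrics, so $I_d$ cuts out $\widehat C\times\bfA^\delta$, where $\widehat C\subseteq\bfA^{r+1}$ is the affine cone. Away from this locus, general entries impose $\delta$ conditions on $\Lambda\times\bfA^\delta$, and $X_\sigma$ has dimension at most $k$ there.

Since $A\otimes B^{-1}$ is globally generated, $\Lambda\cap\widehat C$ is the union of the lines over the points of $\xi$. Each fiber of $X_\sigma$ over this union is empty or has dimension $e$. This gives the required bound unless $e=k$. If $e=k$, then $\xi\leq\Delta$, so
\[
H^0(A^d)\subseteq\sigma H^0\big(A^d(\Delta)\otimes B^{-1}\big).
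\]
Hence some linear combination of the entries $\sigma b_i$ lies in $\Sym^dV$ and vanishes at no point of $\xi$. Only the fiber over the vertex is then nonempty, and it has dimension $k$. Thus $M$ is $1$-generic.

For integrality we use the incidence scheme $\widetilde X\subseteq\bfP^1\times\bfA^{n+1}$ with fibers $X_\sigma$, as in \cite{BR26}. It is a complete intersection of dimension $k+1$ whose fibers have dimension $k$, so each of its components dominates $\bfP^1$. Its general fiber is $\bfA^k$, so it is integral. It maps onto $V(I_2(M))\subseteq\bfA^{n+1}$, isomorphically over the locus where $M\neq0$. Therefore $V(I_2(M))$ is irreducible and generically reduced. Being Cohen--Macaulay, it is integral.
\end{proof}

\begin{remark}\label{rem_notminimal}
Suppose that $k\leq\delta$. By \cite[Theorem B]{BR26}, a $k$-dimensional determinantal scroll of minimal degree in $\bfP(1^{r+1},d^\delta)$ has $r$ columns of degree $1$. The proof of (1) allows at most $r+1-k<r$ such columns. So no $k$-dimensional determinantal scroll containing $C$ has minimal degree.
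\end{remark}

\section{Betti numbers and the weighted $N_p$ conditions}\label{sec_betti}

In this section $C$ is a weighted curve with $\deg A\geq2g+1$. For a finitely generated connected graded algebra $G$, put $P_G=\sum\beta_{i,j}s^it^j$, where the Betti numbers are taken over the polynomial ring on a minimal set of generators. We also put
\[
E_V=(1+st)^r\qquad\text{and}\qquad E_Y=\prod_{w_i>1}(1+st^{w_i}).
\]
The computation below is the standard one for fiber products; compare \cite{Gel22}.

\begin{thm}\label{thm_betti}
The Betti polynomial of $C$ is
\begin{equation}\label{eq_betti}
P_R=1+(P_{R_A}-1)E_Y+(P_T-1)E_V+\frac{(E_V-1)(E_Y-1)}{s}.
\end{equation}
\end{thm}

\begin{proof}
Reduction modulo $x$ preserves Betti numbers, so we may replace $R$ by $U\times_\kk T$ and $R_A$ by $U$. The algebra $U$ is generated by $\overline V$. After subtracting polynomials in $V$ from the variables of higher weight, we may assume that these variables map to minimal generators of $T$. We then have an exact sequence of modules over $\overline S=\Sym\overline V\otimes\Sym Y$,
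\begin{equation}\label{eq_MV}
0\longrightarrow\overline R\longrightarrow U\oplus T\longrightarrow\kk\longrightarrow0.
\end{equation}
By the K\"unneth formula,
\[
\Tor^{\overline S}(U,\kk)=\Tor^{\Sym\overline V}(U,\kk)\otimes{\textstyle\bigwedge}Y
\qquad\text{and}\qquad
\Tor^{\overline S}(T,\kk)={\textstyle\bigwedge}\overline V\otimes\Tor^{\Sym Y}(T,\kk).
\]
For a minimal presentation, Koszul cycles of positive homological degree have no part of level zero. Thus the map to $\Tor^{\overline S}(\kk,\kk)=\bigwedge\overline V\otimes\bigwedge Y$ kills every summand involving $\Tor_{\geq1}$. The remaining summands map isomorphically onto $\bigwedge Y$ and $\bigwedge\overline V$, which meet in $\kk$.

The kernel of this map accounts for the first three terms of \eqref{eq_betti}. Its cokernel is $\bigwedge^{\geq1}\overline V\otimes\bigwedge^{\geq1}Y$, which gives the last term after a shift by one in homological degree.
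\end{proof}

\begin{remark}
The last two terms of \eqref{eq_betti} depend only on $r$ and the local monoids. For two weighted curves that share these data, we get
\[
P_R-P_{R'}=(P_{R_A}-P_{R_{A'}})E_Y.
\]
For a log complete series we may take the second curve to be rational. It then has degree $r+\delta/d$, so it is a curve of minimal degree in the sense of \cite{BR26}.
\end{remark}

Let $w^i$ denote the sum of the $i$ largest weights. An arithmetically Cohen--Macaulay curve satisfies $wN_p$ if $\Tor_i^S(R,\kk)$ lies in degrees at most $w^{i+1}$ for $1\leq i\leq p$ \cite{BE24,BE25}. The next lemma shows that the local blocks never violate this condition. Its final step is a duality argument taken from \cite{BE24}.

\begin{lemma}\label{lem_T}
For $i\geq1$, every degree in $\Tor_i^{\Sym Y}(T,\kk)$ is at most the sum of the weights of some $i+1$ distinct variables in $Y$.
\end{lemma}

\begin{proof}
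We may assume that $T\neq\kk$. Then $T_+$ is a nonzero ideal of the one-dimensional Cohen--Macaulay ring $\overline R$, so $T$ is Cohen--Macaulay of dimension one. For $j\geq1$, the sequence \eqref{eq_MV} gives
\[
H^1_\mfm(U)_j\oplus H^1_\mfm(T)_j\cong H^1_\mfm(\overline R)_j\cong\ker\big(x\colon H^1(\mcO_C(j-1))\to H^1(\mcO_C(j))\big).
\]
The right side has dimension $g$ for $j=1$, and it vanishes for $j\geq2$. The same computation for $R_A$ shows that $H^1_\mfm(U)_j$ has these same dimensions. Hence $H^1_\mfm(T)_j=0$ for $j\geq1$, and the canonical module $\omega_T$ lies in nonnegative degrees.

Let $N$ be the sum of the weights in $Y$. The dual of $\Tor_i(T,\kk)_j$ is $\Tor_{\delta-1-i}(\omega_T,\kk)_{N-j}$, a subquotient of $(\bigwedge^{\delta-1-i}Y\otimes\omega_T)_{N-j}$. If it is nonzero, then $N-j$ is at least the total weight of some $\delta-1-i$ variables in $Y$. So $j$ is at most the total weight of the other $i+1$.
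\end{proof}

\begin{cor}\label{cor_Np}
For $p\geq0$, the curve $C$ satisfies $wN_{p+\delta}$ if and only if $(C,A)$ satisfies $N_p$.
\end{cor}

\begin{proof}
Call a syzygy of homological degree $i$ \emph{small} if its degree is at most the total weight of some $i+1$ distinct variables. The syzygies in the last term of \eqref{eq_betti} are small. So are those in the third term, by Lemma~\ref{lem_T}.

The second term counts the spaces $K_{a,j}(C,A)\otimes\bigwedge^lY$ with $1\leq a\leq r-1$ and $j\in\{1,2\}$, placed in homological degree $a+l$. If $j=1$, these are small: use the $l$ given variables and $a+1$ variables of weight $1$. If $j=2$ and $l<\delta$, they are again small: use the $l$ given variables, one more variable from $Y$, and $a$ variables of weight $1$.

The only remaining spaces are $K_{a,2}(C,A)\otimes\bigwedge^\delta Y$. Such a space has homological degree $a+\delta$ and lies in degree $w^{a+\delta+1}+1$. So $wN_{p+\delta}$ holds exactly when $K_{a,2}(C,A)=0$ for all $a\leq p$.
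\end{proof}

\section{The Koszul property}\label{sec_koszul}

The section $x$ can be a zerodivisor on $\gr_\mfm R$, so Proposition~\ref{prop_split} does not directly settle Question 3. We separate the local pieces by a degeneration instead.

We use the following facts about standard graded algebras \cite{BF85,CDR13}. A fiber product of Koszul algebras over $\kk$ is Koszul. An algebra is Koszul if and only if its quotient by a linear nonzerodivisor is Koszul. An algebra is Koszul if it has a Koszul initial degeneration.

For a homogeneous ideal $J\subseteq S$, let $J^*$ be the ideal generated by the forms of lowest $\mfm$-adic order of elements of $J$. Thus $\gr_\mfm(S/J)=S/J^*$. Given a second assignment $\nu$ of nonnegative weights to the variables, let $\inn_\nu J$ be the ideal generated by the forms of highest $\nu$-weight.

\begin{lemma}\label{lem_two}
Let $I\subseteq\mfm^2$ be a homogeneous ideal of $S$. If $S/(\inn_\nu I)^*$ is Koszul, then so is $S/I^*$.
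\end{lemma}

\begin{proof}
Put $J=\inn_\nu I$. It suffices to show that $J^*=\inn_\nu(I^*)$. The ideal $J^*$ is generated by quadrics that are homogeneous for both $\bfw$ and $\nu$. Such a quadric $\theta$ is the quadratic part of $\inn_\nu h$ for some $\bfw$-homogeneous $h\in I$. The quadratic part of $h$ is then $\theta$ plus terms of smaller $\nu$-weight. It lies in $I^*$ because $h\in\mfm^2$, so $\theta\in\inn_\nu(I^*)$.

Thus $J^*\subseteq\inn_\nu(I^*)$. For the grading by $\bfw$, both ideals have the same Hilbert function as $I$, so they are equal.
\end{proof}

\begin{thm}\label{thm_koszul}
Let $C$ be a weighted curve with $\deg A\geq2g+2$. Suppose that for each $q\in Q$, the ring $G_q=\gr_\mfm\kk[\Sigma_q]$ is Koszul and has positive depth. Then $R$ is Koszul.
\end{thm}

\begin{proof}
View the elements of $R_j$ as rational sections of $A^j$. Filter $R$ by letting $R^{\leq i}$ consist of the sections whose poles all have order at most $i$, and let $G$ be the associated graded ring. Then $R^{\leq0}=R_A$. Since $H^1(A^j)=0$ for $j\geq1$, polar parts at the points of $Q$ can be prescribed independently. Taking leading coefficients of the expansions of $\sigma/x^j$ therefore gives
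\[
G=R_A\oplus\bigoplus_{q\in Q}\mathfrak b_q,
\]
where $\mathfrak b_q\subseteq\kk[\Sigma_q]$ is the ideal spanned by the monomials $(j,i)$ with $i>0$. Here $\mathfrak b_q\mathfrak b_{q'}=0$ for $q\neq q'$, and $\sigma\in H^0(A^j)$ acts on $\mathfrak b_q$ as $(\sigma/x^j)(q)\,z^j$.

The ring $G$ is generated by $V$ and the minimal generators of the monoids $\Sigma_q$ other than $(1,0)$. The latter are the minimal generators of $T$, so there are $\delta$ of them by Proposition~\ref{prop_split}(2). Their lifts, together with a basis of $V$, therefore generate $R$ minimally. Use these elements as the variables of $S$, and let $\nu$ record their pole orders. Then $G=S/\inn_\nu I$. By Lemma~\ref{lem_two}, it suffices to prove that $\gr_\mfm G$ is Koszul.

Let $\mfm_q$ be the homogeneous maximal ideal of $\kk[\Sigma_q]$. From the multiplication rules above,
\[
\mfm^lG=(R_A)_{\geq l}\oplus\bigoplus_q(\mathfrak b_q\cap\mfm_q^l).
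\]
Hence $\gr_\mfm G$ is obtained by gluing $R_A$ to each $G_q$ along their common quotient $\kk[z]$. That is, there is an exact sequence
\[
0\longrightarrow\gr_\mfm G\longrightarrow R_A\oplus\bigoplus_qG_q\longrightarrow\bigoplus_q\kk[z]\longrightarrow0.
\]
The ring $\gr_\mfm G$ surjects onto each of the rings $R_A$, $G_q$ and $\kk[z]$, all of which have positive depth. So a general linear form $\lambda$ is a nonzerodivisor on every term, and the sequence stays exact modulo $\lambda$.

Since $\kk[z]/(\lambda)=\kk$, this identifies $(\gr_\mfm G)/(\lambda)$ with the fiber product of $R_A/(\lambda)$ and the rings $G_q/(\lambda)$. The ring $R_A$ is Koszul because $\deg A\geq2g+2$ \cite{But94}. Thus every factor is Koszul, and so is $\gr_\mfm G$.
\end{proof}

\begin{cor}\label{cor_koszul}
The rings of Examples~\ref{ex_log} and~\ref{ex_stacky} are Koszul when $\deg A\geq2g+2$.
\end{cor}

\begin{proof}
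In both cases, $\kk[\Sigma_q]$ is Cohen--Macaulay of dimension two and has minimal multiplicity at $\mfm_q$. For \eqref{eq_block}, this holds because the quotient by $(z,y_m)$ is $\kk[y_1,\dots,y_{m-1}]/(y_1,\dots,y_{m-1})^2$. For a normal toric surface, it holds because the singularity is rational \cite{Art66}. By \cite{Sal77}, the ring $G_q$ is Cohen--Macaulay, and a general Artinian reduction of it vanishes in degree two. So $G_q$ is Koszul, and Theorem~\ref{thm_koszul} applies.
\end{proof}

\begin{example}
Let $\Gamma$ be a Fuchsian group of finite covolume with $c$ cusps. Its ring of modular forms of even weight is a section ring as in Example~\ref{ex_stacky}, with $\deg A=2g-2+c$ \cite{VZB22}. If $c\geq3$, then Theorem~\ref{thm_betti} applies and the ring satisfies $wN_{c-3+\delta}$. If $c\geq4$, then the ring is Koszul, whatever the number and orders of the elliptic points.
\end{example}

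We end with two problems that our method leaves open. First, the length of the linear strand is computed for all weights, but the scroll in Theorem~\ref{thm_scroll}(2) is constructed only for log complete series.

\begin{question}
Which weighted curves with $\deg A\geq2g+\gon(C)$ lie on a determinantal scroll of dimension $\gon(C)$?
\end{question}

Second, Proposition~\ref{prop_split} depends on the divisor $Z$ avoiding the poles. In higher dimensions an ample divisor must meet them.

\begin{question}
Does Theorem~\ref{thm_strand} hold for the section ring of a $\mathbb Q$-divisor $D$ on a smooth projective variety of any dimension, once $\lfloor D\rfloor$ is sufficiently ample?
\end{question}

\end{document}
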